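\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ub}{\bar U}
\newcommand{\hq}{\hat q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{A truncation-free study of the Kugo-Ojima function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kugo-Ojima function $u$ of lattice Landau gauge theory without
truncations, for any choice of Gribov copies, using the positivity of the
Faddeev-Popov operator. With $u(0)$ defined through an infrared regulator, we
prove that $1+u(0)\ge F^{-1}(0)$, so that a finite ghost dressing function $F$
excludes the Kugo-Ojima criterion whatever the vertices may be. We give spectral
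conditions under which the regulator is immaterial and equality holds, that is,
the longitudinal form factor $L$ vanishes at the origin. We then show that in
equilibrium the amplitude of a gluon wave of small momentum $k$ cannot exceed
$\sqrt2\,k\,[1+u(0)]/g$. This sharpens Zwanziger's bound, which depends on the
cutoff, to a renormalization group invariant one. It follows that in a pure phase
a massive gluon excludes the criterion with no input from the ghost sector,
provided its higher correlation functions obey an explicit infrared growth bound.
\end{abstract}

In three and four dimensions, simulations of Landau gauge Yang-Mills theory on
large lattices~\cite{CM,Bog} find that the gluon propagator $\Delta$ and the
dressing function $F=q^2D$ of the ghost propagator $D$ behave in the infrared (IR) as
\begin{equation}
0<\Delta(0)<\infty,\qquad 0<F(0)<\infty .
\label{massive}
\end{equation}
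The same {\it massive} behavior is obtained from the Schwinger-Dyson equations
(SDEs)~\cite{ABP08}. Its bearing on the Kugo-Ojima (KO) confinement criterion
$u(0)=-1$~\cite{KO} is usually discussed through the one-particle irreducible
correlator $\Lambda_{\mu\nu}$ of the operators $A_\mu\times c$ and
$A_\nu\times\bar c$, which satisfies~\cite{Kugo,GHQ}
\begin{equation}
\Lambda_{\mu\nu}=\delta_{\mu\nu}G+\frac{q_\mu q_\nu}{q^2}L,\qquad
F^{-1}=1+G+L,\qquad u=G .
\label{cont}
\end{equation}
If $L(0)=0$, a finite $F(0)$ rules out the criterion.

In~\cite{ABP09,Binosi} the SDEs for $G$ and $L$ were solved with tree-level
vertices, an angular approximation and lattice propagators. The outcome was
$L(0)=0$ and $u(0)\approx-0.6$ at the renormalization points considered. The most
complete determination to date~\cite{ABFPOS} dresses the vertices and measures $u$
on large lattices. Its SDE part is still truncated, and its lattice part fixes an
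additive constant by assuming $L(0)=0$. On the exact side, the relations between
$u$, $F$ and the horizon function are discussed in~\cite{Kondo,Bou09}, where $L(0)$
remains an input, and the no-pole and horizon conditions are identified to all
orders in the gauge field in~\cite{Capri}. The inequalities of~\cite{CM13} bound $F$
and the horizon function in terms of the distance of a configuration from the Gribov
horizon, and so exclude the criterion only if this distance stays finite. As for the
gluon, Zwanziger has bounded its long-wavelength modes~\cite{Zw91,Zw11,MZ}, but
these bounds do not involve $u$.

Here we derive relations between $u(0)$ and each of the two properties in
Eq.~(\ref{massive}), with no approximation of the vertices and no condition on the
distance from the horizon. The tools come from homogenization theory: correctors and
their spectral measure~\cite{PV,KV}, and Bloch waves for systems that are positive
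only as operators~\cite{GMT,GR}. Statement (I) below is the gauge theory
counterpart of a comparison of ellipticity constants made in~\cite{GMT,GR}.

Consider SU($N$) links $U_\mu(x)$ on a periodic lattice of unit spacing and volume
$V=\ell^d$, $d\ge2$. Let $\Tr t^at^b=\delta^{ab}/2$ and $n=N^2-1$, and set
\begin{equation}
A^a_\mu=2\im\Tr(t^aU_\mu),\quad \cA^{ab}_\mu=f^{abc}A^c_\mu,\quad
S^{ab}_\mu=\re\Tr(U_\mu\{t^a,t^b\}),\quad K_\mu=S_\mu+\tfrac12\cA_\mu .
\end{equation}
The bare coupling is absorbed in $A$. Since $K^{ab}=2\re\Tr(Ut^bt^a)$, the
Cauchy-Schwarz inequality gives $\|K\|\le1$, and so $\|S\|\le1$. The covariant
derivative and the Faddeev-Popov operator are
\begin{equation}
\cD_\mu\omega(x)=K_\mu(x)\,\omega(x+\hat\mu)-K^T_\mu(x)\,\omega(x),\qquad
M=\sum_\mu\nabla_\mu^\dagger\cD_\mu ,
\end{equation}
with $\nabla_\mu$ the forward difference. In the Landau gauge $M$ is real and
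symmetric, $\|M\|\le4d$, and
\begin{equation}
(\omega,M\omega)=\sum_{x,\mu}\Big[(\nabla_\mu\omega)^\dagger S_\mu\nabla_\mu\omega
+\re\,\omega^\dagger(x+\hat\mu)\cA_\mu(x)\,\omega(x)\Big].
\label{form}
\end{equation}
The Gribov region $\Omega$~\cite{Gribov} is the set of Landau gauge configurations
with $M\ge0$.

Let $\langle\cdot\rangle_\ell$ be any probability measures on $\Omega$ that are
invariant under translations, the hypercubic group and global color rotations. The
action and the rule for selecting copies are otherwise arbitrary. A {\it local
observable} is a continuous function of finitely many links. By compactness, the
averages of all local observables converge along a sequence $\ell\to\infty$. We fix
such a sequence and call the limit measure $\langle\cdot\rangle$.

Let $\cH$ be the space of square-integrable functions $f(U)\in\mathbb C^n$, with
scalar product $(f|f')=\langle f^\dagger f'\rangle$, and let $\cH_0$ be the subspace
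with $\langle f\rangle=0$. Translations act on $\cH$ by unitary operators
$\tau_\mu$, and turn each $f$ into a field $f(x)$. On the Bloch waves
$\ee^{\ii qx}f(x)$, with the phases of link fields taken at the midpoints, our
operators become
\begin{gather}
\nabla_\mu(q)=\ee^{\ii q_\mu/2}\tau_\mu-\ee^{-\ii q_\mu/2},\qquad
\cD_\mu(q)=\ee^{\ii q_\mu/2}K_\mu\tau_\mu-\ee^{-\ii q_\mu/2}K_\mu^T,\nonumber\\
M(q)=\sum_\mu\Big[\tau_\mu^\dagger K_\mu\tau_\mu+K_\mu^T
-\ee^{\ii q_\mu}K_\mu\tau_\mu-\ee^{-\ii q_\mu}\tau^\dagger_\mu K^T_\mu\Big].
\label{bloch}
\end{gather}
The operator $M(q)$ is self-adjoint. It is also non-negative: apply $M\ge0$ to a
Bloch wave restricted to a large box, average, and divide by the volume of the box.
Moreover, $M(q+p)+M(q-p)-2M(q)$ equals
$\sum_\mu2(1-\cos p_\mu)(\ee^{\ii q_\mu}K_\mu\tau_\mu+\mathrm{h.c.})$, whose norm is
at most $2p^2$. Dropping $M(q-p)\ge0$ gives
\begin{equation}
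M(q+p)\le2M(q)+2p^2 .
\label{shift}
\end{equation}
The same inequality holds for each configuration in $\Omega$ on a finite lattice,
with $M(q)=\ee^{-\ii qx}M\ee^{\ii qx}$.

We regulate the IR by a mass $m$ in the ghost propagator, leaving the measure
unchanged. For a constant unit color vector $v$, the ghost propagator and the
correlator of $\cD_\mu c$ with $\cD_\nu\bar c$ are
\begin{equation}
D(q;m)=\big(v\big|[M(q)+m^2]^{-1}v\big),\qquad
T_{\mu\nu}(q;m)=\big(\cD^\dagger_\mu(q)v\big|[M(q)+m^2]^{-1}\cD^\dagger_\nu(q)v\big).
\end{equation}
By color invariance all matrices of this kind are multiples of the identity, so $v$
is arbitrary. On $[0,4d]$ the resolvent is a uniform limit of polynomials. Hence $D$
and $T$ are the limits, uniformly in $q$, of the corresponding finite-volume
correlators. The KO function is the transverse part of $T$,
\begin{equation}
u(q;m)=-\frac{P_{\mu\nu}T_{\mu\nu}}{d-1},\qquad
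P_{\mu\nu}=\delta_{\mu\nu}-\frac{\hq_\mu\hq_\nu}{\hq^2},\qquad
\hq_\mu=2\sin\frac{q_\mu}2 .
\label{udef}
\end{equation}
The dressing function is $F(q)=\lim_{m\to0}\hq^2D(q;m)$. Since the regulator can
only lower $D$, any volume-independent upper bound on the unregulated dressing
function of a simulation also bounds $F$.

The exact lattice form of Eq.~(\ref{cont}) is now easy to obtain. One has
$\langle K_\mu\rangle=\Ub\,\mathbf 1$, where $\Ub=\langle\re\Tr U_\mu\rangle/N$ is the
mean link. Therefore
\begin{equation}
\cD^\dagger_\mu(q)v=-\ii\Ub\hq_\mu v+b_\mu(q),\qquad
M(q)v=\Ub\hq^2v+\ii\,\hq\cdot b(q),
\label{bdef}
\end{equation}
with $b_\mu(q)\in\cH_0$ smooth in $q$. Let $Q(q)$ be the compression of $M(q)$ to
$\cH_0$. Projecting on $\cH_0$ removes the one-ghost intermediate state, so the
irreducible function and its form factors are
\begin{equation}
\Lambda_{\mu\nu}=-\big(b_\mu\big|[Q(q)+m^2]^{-1}b_\nu\big),\qquad
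G=\frac{P_{\mu\nu}\Lambda_{\mu\nu}}{d-1},\qquad
G+L=\frac{\hq_\mu\Lambda_{\mu\nu}\hq_\nu}{\hq^2}.
\end{equation}
Block inversion of $M(q)+m^2$ on $\mathbb C^n\oplus\cH_0$ gives
\begin{equation}
D^{-1}=m^2+\hq^2\,(\Ub+G+L),\qquad
u=G-\frac{D\,|P\Lambda\hq|^2}{d-1}.
\label{ident}
\end{equation}
The last term would vanish under full rotational symmetry.

At $q=0$ we have $M(0)v=0$, so $\cH_0$ is invariant under $M(0)$. By hypercubic
symmetry there is a positive measure $\rho$ on $[0,4d]$ such that
$(b_\mu(0)|Y(M(0))b_\nu(0))=\delta_{\mu\nu}\int Y(\lambda)\,d\rho$ for every
continuous function $Y$. In particular $T_{\mu\nu}(0;m)=-\delta_{\mu\nu}u(0;m)$,
with $u(0;m)=-\int d\rho/(\lambda+m^2)$. The central quantity of this paper is
\begin{equation}
\kappa=\Ub+\lim_{m\to0}u(0;m)=\Ub-\int\frac{d\rho}{\lambda}.
\label{kappa}
\end{equation}
It is the bare lattice version of $1+u(0)$. The KO criterion, or equivalently the
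horizon condition, reads $\kappa=0$; the replacement of $1$ by $\Ub$ in it is known
from~\cite{Zw94,FN}. As in~\cite{ABP09,Binosi}, the identity (\ref{ident}) is
preserved if $\kappa$ and $F^{-1}$ are renormalized by the same constant. In the
Taylor scheme~\cite{Taylor}, with $Z_c$ the bare $F$ at the renormalization point,
\begin{equation}
F_R^{-1}=Z_cF^{-1},\qquad 1+u_R(0)=Z_c\,\kappa,\qquad gA_R=Z_cA .
\label{ren}
\end{equation}

Our first statement needs no further assumption.

\medskip\noindent{\bf(I)} {\it One has $0\le\kappa\le\Ub$ and}
\begin{equation}
\kappa\ \ge\ \limsup_{q\to0}F^{-1}(q).
\label{ghostbound}
\end{equation}

\noindent To prove it, fix $\eta>0$ and take
$f=v-\ii[M(0)+\eta]^{-1}q\cdot b(0)$. From Eq.~(\ref{bdef}),
\begin{align}
0\le(f|M(q)f)&=q^2\Big[\Ub-\int d\rho\,\Big(\frac2{\lambda+\eta}
-\frac{\lambda}{(\lambda+\eta)^2}\Big)\Big]+O(|q|^3)\nonumber\\
&\le q^2\Big[\Ub-\int\frac{d\rho}{\lambda+\eta}\Big]+O(|q|^3).
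\end{align}
Letting $q\to0$ and then $\eta\to0$ gives $\int d\rho/\lambda\le\Ub$. This is
$\kappa\ge0$, the familiar bound on the horizon function~\cite{Zw94}. Next, the
Cauchy-Schwarz inequality gives $1=|(v|f)|^2\le D(q;m)\,(f|[M(q)+m^2]f)$. Taking
$m\to0$, $q\to0$ and $\eta\to0$ in this order proves Eq.~(\ref{ghostbound}).

Thus $1+u_R(0)\ge F_R^{-1}(0)$ at every renormalization point, and the criterion
$\kappa=0$ fails as soon as $F$ is bounded along one sequence $q\to0$. No knowledge
of $L$ is required. To see when equality holds, note that $L(0)\neq0$ would be a
massless pole in $\Lambda_{\mu\nu}$. This suggests the following condition.

\medskip\noindent{\bf H1.} {\it The operator $M(0)$ has no zero mode in $\cH_0$.}
\medskip

\noindent Equivalently, no composite ghost operator $f^\dagger c$ with
$\langle f\rangle=0$ has a $1/m^2$ pole in its zero-momentum correlator. The
condition does not require a gap.

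\medskip\noindent{\bf(II)} {\it If $q,m\to0$ with $|q|/m\to0$, then}
\begin{equation}
L\to0,\qquad \Ub+G\to\kappa,\qquad \Ub+u\to\kappa,\qquad
(\kappa q^2+m^2)\,D\to1 .
\label{limits}
\end{equation}
{\it Under {\rm H1} the same holds whenever $|q|/m$ stays bounded.}
\medskip

\noindent By Eq.~(\ref{ident}) and $D\le m^{-2}$, it suffices to show that
$\Lambda_{\mu\nu}\to(\kappa-\Ub)\delta_{\mu\nu}$. On $\cH_0$ define
$\|f\|_*^2=(f|[Q(q)+m^2]^{-1}f)$. We must then prove that
$\|\beta(q)\|_*^2\to\Ub-\kappa$, where $\beta=z\cdot b$ and $z\in\mathbb C^d$ is any
unit vector. Eq.~(\ref{shift}) with $p=-q$ gives $Q(0)+m^2\le C[Q(q)+m^2]$, with $C$
depending only on the bound on $|q|/m$. Inverting,
\begin{equation}
\|f\|_*^2\le C\,\big(f\big|[M(0)+m^2]^{-1}f\big).
\label{compare}
\end{equation}
Fix $\eta>0$, let $\chi=[M(0)+\eta]^{-1}\beta(0)$, and expand $\beta(q)$ and $Q(q)$
around $q=0$:
\begin{equation}
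\beta(q)=[Q(q)+m^2]\chi+\eta\chi+\sum_\mu q_\mu f_\mu+O(q^2+m^2).
\end{equation}
Here the $f_\mu\in\cH_0$ do not depend on $q$ or $m$, and the remainder is measured
in the norm of $\cH$. Its $*$-norm is therefore $O(m)$. For the third term,
Eq.~(\ref{compare}) gives
\begin{equation}
\|q_\mu f_\mu\|_*^2\le C\,\frac{q^2}{m^2}\,
\big(f_\mu\big|m^2[M(0)+m^2]^{-1}f_\mu\big)\qquad\text{(no sum)} .
\end{equation}
The scalar product tends to the squared norm of the projection of $f_\mu$ on the
kernel of $M(0)$. So this term vanishes in the limit if $|q|/m\to0$, and also if H1
holds. The first two terms satisfy
\begin{equation}
\|[Q(q)+m^2]\chi\|_*^2\to\int\frac{\lambda\,d\rho}{(\lambda+\eta)^2},\qquad
\|\eta\chi\|_*^2\le C\int\frac{d\rho}{\lambda}\,\frac{\eta^2}{(\lambda+\eta)^2}.
\end{equation}
By (I), $\int d\rho/\lambda$ is finite. As $\eta\to0$ the two integrals therefore
tend to $\Ub-\kappa$ and to zero, and (II) follows from the triangle inequality.

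Simulations take the limits in the opposite order. They set $m=0$ and invert $M$ on
the complement of its $n$ constant zero modes. Call the resulting functions
$u_\ell(q)$ and $F_\ell(q)$. Very small eigenvalues could make the two orders differ,
and we exclude this by a bound of the kind obeyed by the free Laplacian.

\medskip\noindent{\bf H2.} {\it Apart from the constant modes, the average number of
eigenvalues of $M$ in $[0,\lambda]$ is at most $C_0V\lambda^{d/2}$, for all
$\lambda\ge0$ and all $\ell$.}

\medskip\noindent{\bf(III)} {\it Let $d\ge3$, and let $\av_r$ be the mean over the
lattice momenta with $0<|q|\le r$. Then {\rm H2} implies $\kappa>0$, and {\rm H1} and
{\rm H2} together imply}
\begin{equation}
\lim_{r\to0}\ \limsup_{\ell\to\infty}\ \av_r\Big(\big|\Ub+u_\ell(q)-\kappa\big|
+\big|F_\ell(q)-\kappa^{-1}\big|\Big)=0 .
\label{unreg}
\end{equation}

\noindent The main step is to show that a soft mode carries little current at long
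wavelengths. Let $\|\psi\|=1$ and $J_\mu=\cD_\mu\psi$, and denote the unitary Fourier
transform by a tilde. We claim that for every configuration in $\Omega$, small $r$
and $\ell\ge2\pi/r$,
\begin{equation}
\sum_{|q|\le r}|\tilde J(q)|^2\le C\,\big[(\psi,M\psi)+r^2\big],
\label{current}
\end{equation}
where $C$ depends only on $d$ and $N$.

For a field with a single color component the $\cA$ term in Eq.~(\ref{form})
vanishes, and the form is at most $\|\nabla\omega\|^2$. The triangle inequality for
the non-negative form $M$ then gives $(\omega,M\omega)\le n\|\nabla\omega\|^2$ for
all $\omega$. Hence
$|(\nabla\omega,\cD\psi')|^2=|(\omega,M\psi')|^2\le n\|\nabla\omega\|^2(\psi',M\psi')$
for any $\psi'$. In other words, the longitudinal part of $\cD\psi'$ has squared norm
at most $n(\psi',M\psi')$.

We apply this to $\psi'=\ee^{\ii px_\nu}\psi$, where $p$ is a lattice momentum
between $8\sqrt d\,r$ and $9\sqrt d\,r$. By Eq.~(\ref{shift}),
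$(\psi',M\psi')\le2(\psi,M\psi)+2p^2$. The Fourier transform of $\cD\psi'$ at
$q+p\hat\nu$ is $\tilde J(q)$, up to an error of total norm at most $p$. Let
$e_\nu(q)$ be the longitudinal unit vector at the momentum $q+p\hat\nu$. Then
\begin{equation}
\sum_{|q|\le r}|e_\nu(q)\cdot\tilde J(q)|^2\le4n\big[(\psi,M\psi)+p^2\big]+2p^2 .
\end{equation}
For $|q|\le r$ and small $r$ one has $|e_\nu(q)-\hat\nu|\le1/(2\sqrt d)$, and so
$|\tilde J|^2\le4\sum_\nu|e_\nu\cdot\tilde J|^2$. This proves Eq.~(\ref{current}).

In terms of the orthonormal eigenvectors $\psi_j$ of $M$,
\begin{equation}
D_\ell(q;m)=\frac1n\Big\langle\sum_j\frac{|\tilde\psi_j(q)|^2}{\lambda_j+m^2}
\Big\rangle_\ell,\qquad
u_\ell(q;m)=-\frac1{n(d-1)}\Big\langle\sum_j\frac{|P\tilde J_j(q)|^2}{\lambda_j+m^2}
\Big\rangle_\ell .
\label{modes}
\end{equation}
The mean $\av_r$ runs over a number of momenta of order $Vr^d$. At fixed $r$ and
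$m>0$ the constant modes thus contribute $O(1/V)$ to it, and we drop them. For the
other modes, H2 and an integration by parts give, when $d\ge3$,
\begin{equation}
\Big\langle\sum_{\lambda_j\le\lambda}\lambda_j^{-1}\Big\rangle_\ell
\le CV\lambda^{d/2-1}.
\label{soft}
\end{equation}
The modes with $\lambda_j\le r^2$ therefore contribute at most a constant to
$\av_rF_\ell$. By completeness, the remaining modes contribute at most 1. So the mean
of $F$ over $|q|\le r$ is bounded as $r\to0$, and (I) gives $\kappa>0$.

Now set $m=\sigma r$ with $0<\sigma<1$. The difference $1/\lambda-1/(\lambda+m^2)$ is
at most $\sigma/(\lambda+m^2)$ for $\lambda>\sigma r^2$, and at most $1/\lambda$
otherwise. Eqs.~(\ref{current}), (\ref{modes}) and (\ref{soft}) then give
\begin{align}
\av_r|u_\ell(q)-u_\ell(q;m)|&\le\sigma\av_r|u_\ell(q;m)|+C\sigma^{d/2-1},\nonumber\\
\av_r|F_\ell(q)-\hq^2D_\ell(q;m)|&\le\sigma\av_r\hq^2D_\ell(q;m)+C\sigma^{d/2-1}.
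\end{align}
Let $\ell\to\infty$ and then $r\to0$ at fixed $\sigma$. By (II), uniformly in
$|q|\le r$, we may replace $u(q;m)$ by $\kappa-\Ub$ and $\hq^2D(q;m)$ by
$q^2/(\kappa q^2+\sigma^2r^2)$. The mean distance of the last function from
$1/\kappa$ does not depend on $r$ and vanishes with $\sigma$. Letting $\sigma\to0$
proves (III).

We now turn to the gluon sector. Let $t^1,t^2,t^3$ generate the standard SU(2)
subgroup, and consider the amplitude of a transverse wave,
\begin{equation}
a_k=\frac2V\sum_xA^3_2(x)\cos kx_1 .
\end{equation}
At small $k$ and large volume, positivity of $M$ alone restricts it to
$|a_k|\le\sqrt2\,k$, and this is optimal if nothing else is known about the
measure~\cite{Zw11,MZ}. By Eq.~(\ref{ren}), however, this bound reads
$g|a_{k,R}|\le\sqrt2Z_ck$. In four dimensions $Z_c$ diverges with the cutoff, and the
bound becomes empty. We show that for configurations with the local statistics of the
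equilibrium ensemble, the width of $\Omega$ is smaller by a factor $\kappa$.

\medskip\noindent{\bf(IV)} {\it Let $\langle\cdot\rangle$ be ergodic under
translations. Let $\langle\cdot\rangle'_\ell$ be any probability measures on $\Omega$
for which the expected volume average of each local observable $O$ tends to
$\langle O\rangle$. Let $k=k(\ell)>0$ be lattice momenta with $k\to0$ and
$k\ell\to\infty$. Then}
\begin{equation}
\Big\langle\max\big(0,\ |a_k|/k-\sqrt2\,\kappa\big)\Big\rangle'_\ell\to0 .
\label{width}
\end{equation}

\noindent The proof tests $M\ge0$ on a slow wave, of the type that gives the
unimproved bound, dressed by its response to the short-distance field. Fix $\delta>0$
and $0<\epsilon<1$. By approximating $1/(\lambda+\eta)$ on $[0,4d]$ for small $\eta$,
choose a real polynomial $Y$ with
\begin{equation}
\kappa\le\kappa_\delta\equiv\Ub-\int d\rho\,(2Y-\lambda Y^2)\le\kappa+\delta .
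\end{equation}
Define the $n\times n$ matrix fields $\chi_\nu=-Y(M)\cD_\nu^\dagger\mathbf 1$. They
are local observables, and $\chi_\nu v=-Y(M(0))b_\nu(0)$ in $\cH$. With $v_1,v_2$ the
first two color unit vectors, we take
\begin{equation}
\omega=\phi+\zeta,\qquad
\phi=\frac{v_1+\ii v_2}{\sqrt2}\,\ee^{\ii px_2}(1+\gamma\cos kx_1),\qquad
\zeta=\sum_\nu\chi_\nu\nabla_\nu\phi .
\end{equation}
Here $|\gamma|=\sqrt2\,\epsilon$, and $p$ is a lattice momentum with
$|p|/k\to\epsilon$, which exists because $k\ell\to\infty$.

The first and second differences of $\phi$ are $O(k)$ and $O(k^2)$. Hence
$\cD_\mu\zeta=\sum_\nu(\cD_\mu\chi_\nu)\nabla_\nu\phi+O(k^2)$ uniformly in the
configuration, and likewise for $\nabla_\mu\zeta$. We insert this in
$(\omega,M\omega)=(\phi,M\phi)+2\re(\nabla\phi,\cD\zeta)+(\nabla\zeta,\cD\zeta)$ and
use Eq.~(\ref{form}) for the first term. Since
$\frac12(v_1+\ii v_2)^\dagger\cA_\mu(v_1+\ii v_2)=\ii A^3_\mu$, only $\mu=2$
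contributes to its $\cA$ part. The result is
\begin{align}
(\omega,M\omega)&=\re\sum_{x,\mu,\nu}(\nabla_\mu\phi)^\dagger\,\Xi_{\mu\nu}\nabla_\nu\phi
+\sin p\sum_xA^3_2\,(1+\gamma\cos kx_1)^2+O(k^3V),\nonumber\\
\Xi_{\mu\nu}&=\delta_{\mu\nu}S_\mu+2\cD_\mu\chi_\nu
+\sum_\alpha(\nabla_\alpha\chi_\mu)^\dagger\cD_\alpha\chi_\nu .
\label{twoscale}
\end{align}
The matrix $\Xi$ is a local observable, and the definition of $\rho$ gives
$\langle\Xi_{\mu\nu}\rangle=\kappa_\delta\,\delta_{\mu\nu}\mathbf 1$.

Replacing $\Xi$ by its mean $\Xi^{(R)}$ over a cube of side $R$ changes the first sum
by $O(Rk^3V)$. Up to this error, that sum is at most
\begin{equation}
\kappa_\delta V\Big[\hat p^2\Big(1+\frac{\gamma^2}2\Big)+\frac{\gamma^2}2\hat k^2\Big]
+Ck^2VX_R,\qquad X_R=\frac1V\sum_x\big\|\Xi^{(R)}(x)-\kappa_\delta\big\| .
\end{equation}
Now average the inequality $(\omega,M\omega)\ge0$ over the two choices $(p,\gamma)$
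and $(-p,-\gamma)$. Of the second sum in Eq.~(\ref{twoscale}) only
$V\gamma a_k\sin p$ survives, and we choose the sign of $\gamma$ to make it
non-positive. For every configuration in $\Omega$ this gives
\begin{equation}
\frac{|a_k|}{k}\le\frac{2+\epsilon^2}{\sqrt2}\,\kappa_\delta
+\frac{C}{\epsilon^2}X_R+o(1),
\end{equation}
where $o(1)\to0$ uniformly in the configuration as $\ell\to\infty$ at fixed
$\delta,\epsilon,R$. By assumption
$\langle X_R\rangle'_\ell\to\langle\|\Xi^{(R)}-\kappa_\delta\|\rangle$, which vanishes
as $R\to\infty$ by the ergodic theorem. Letting finally $\delta,\epsilon\to0$
proves (IV).

The constant $Z_c$ now cancels between the two sides. In the sense of
Eq.~(\ref{width}),
\begin{equation}
g\,|a_{k,R}|\le\sqrt2\,k\,[1+u_R(0)] .
\label{rgi}
\end{equation}

To connect this bound with the gluon propagator, we add the source
$\exp(h\sum_xA_2^3\cos kx_1)$ to the gauge-fixed measure, as in~\cite{Zw91,MZ}, and
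call the normalized average $\langle\cdot\rangle_{\ell,h}$. We assume that the theory
is in a pure phase, away from any first-order transition.

\medskip\noindent{\bf H3.} {\it The measure $\langle\cdot\rangle$ is ergodic, and for
each real local observable $O$ the free energy is differentiable at zero source:
$\limsup_\ell V^{-1}\ln\langle\ee^{t\sum_xO(x)}\rangle_\ell=t\langle O\rangle+o(t)$.}
\medskip

\noindent The connected gluon functions at momenta $\pm k$ are
$W_s(k)=(V/2)^{s-1}\langle a_k^s\rangle_{\ell,\mathrm{conn}}$. One has
$W_2=\Delta(k)$, the propagator of $A$. The odd functions vanish, because a color
rotation reverses $A^3$.

\medskip\noindent{\bf(V)} {\it Assume {\rm H3}, and let $k(\ell)$ be as in
{\rm(IV)}. For any sequence $h(\ell)\to0$,}
\begin{equation}
\kappa\ \ge\ \limsup_{\ell\to\infty}\frac{|\langle a_k\rangle_{\ell,h}|}{\sqrt2\,k}.
\label{response}
\end{equation}
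{\it In particular, suppose that $\Delta(k)\to\Delta(0)>0$ and that, for some
constant $B$ and all $s\ge4$,}
\begin{equation}
|W_s(k)|\le(s-1)!\,\Delta(k)\,(B/k)^{s-2}.
\label{growth}
\end{equation}
{\it Then the KO criterion fails, and}
\begin{equation}
\kappa\ \ge\ \frac{\Delta(0)}{3\sqrt2\,B}.
\label{gluonbound}
\end{equation}

\noindent Indeed, since $|A^3_2|\le2$, the measure with a source has density at most
$\ee^{4|h|V}$ with respect to the original one. For $t>0$, Jensen's inequality gives
\begin{equation}
t\,\Big\langle\frac1V\sum_xO(x)\Big\rangle_{\ell,h}\le4|h|
+\frac1V\ln\big\langle\ee^{t\sum_xO(x)}\big\rangle_\ell .
\end{equation}
Let $\ell\to\infty$, divide by $t$, let $t\to0$, and repeat with $-O$. By H3, the
measures $\langle\cdot\rangle_{\ell,h}$ satisfy the assumption of (IV), and
Eq.~(\ref{response}) follows. Next, $\langle a_k\rangle_{\ell,h}$ is analytic on the
real $h$ axis, with Taylor series $\sum_sW_sh^{s-1}/(s-1)!$. By Eq.~(\ref{growth})
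the series converges for $|h|<k/B$. At $h=k/(2B)$ it gives
\begin{equation}
\langle a_k\rangle_{\ell,h}\ge h\,\Delta(k)\Big(1-\sum_{j\ge1}4^{-j}\Big)
=\frac{k\,\Delta(k)}{3B},
\end{equation}
and Eq.~(\ref{gluonbound}) follows from Eq.~(\ref{response}).

Condition (\ref{growth}) is much weaker than analyticity in $h$ uniformly in $k$,
which would force $\Delta(0)=0$~\cite{Zw91,MZ}. It lets the radius of convergence
shrink in proportion to $k$. It also agrees with the IR power counting of the massive
solution, where a ghost loop with $s$ gluon legs behaves as $k^{d-s}$ up to
logarithms, whereas $k^{2-s}$ is allowed. This counting motivates the condition but
does not prove it. Some information beyond the propagator is to be expected, since
the truncated ghost SDE with a massive gluon has a solution $F\sim1/q$ at one critical
coupling~\cite{Bou08}. By (V), a pure phase in $\Omega$ can have both $\Delta(0)>0$
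and $\kappa=0$ only if Eq.~(\ref{growth}) fails for every $B$.

These results can be set against the existing lattice data. In~\cite{ABFPOS} a
constant $0.121$ is subtracted from the bare $1+u$ at $\beta=6.0$, with its value
fitted by imposing Eq.~(\ref{cont}) and $L(0)=0$. For the symmetric definition
(\ref{udef}) there is nothing to fit. By Eq.~(\ref{ident}) the constant is $1-\Ub$,
which is $0.14$ for the mean link $\Ub\simeq0.86$ reported at the same coupling
in~\cite{FN}. Exact agreement is not expected, because~\cite{ABFPOS} discretizes the
antighost operator differently. With the definition (\ref{udef}), the relation
$\Ub+u(0)=F^{-1}(0)$ becomes a test without free parameters. By (III), its failure
would signal either an additional massless ghost mode or an excess of small
Faddeev-Popov eigenvalues, and the latter can be measured directly~\cite{SIM}.

To summarize, the incompatibility of the massive solution with the KO criterion does
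not depend on a truncation of the SDEs. For the parameter defined in
Eq.~(\ref{kappa}), it follows from a finite ghost dressing function with no further
hypothesis. It also follows from the gluon sector alone, under H3 and
Eq.~(\ref{growth}). Under H1 and H2 this parameter is the IR limit of the unregulated
KO function, and $1+u_R(0)=F_R^{-1}(0)$ holds exactly. All limits have been taken at
fixed lattice spacing. We have not derived Eq.~(\ref{massive}), H1--H3 or
Eq.~(\ref{growth}) from the Yang-Mills action, and the numerical value of $u_R(0)$
still has to be measured.

\end{document}
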